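\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title[An exponentially narrow critical window]{An exponentially narrow critical window for bootstrap percolation on the percolated hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that $r$-neighbor bootstrap percolation on a random subgraph of the hypercube $Q_n$ of fixed average degree has a critical window of width $e^{-\Theta(n)}$. General sharp-threshold theorems give only $O(1/n)$. The same holds on the full hypercube when the thresholds are independent and negative binomial. This includes the majority rule perturbed by noise of arbitrarily small relative size. Both results follow from a bound, valid for every regular host graph, on the width of the window in terms of random walk transition probabilities.
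\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite graph and $r\ge1$ an integer. In $r$-neighbor bootstrap percolation, which goes back to Chalupa, Leath and Reich \cite{CLR}, a set $A$ of \emph{seeds} is infected at the start, and any vertex with at least $r$ infected neighbors then becomes infected for good. We write $[A]_G$ for the final infected set. A set is \emph{closed} in $G$ if every vertex outside it has fewer than $r$ neighbors in it, so $[A]_G$ is the smallest closed set containing $A$. Suppose that each vertex is a seed independently with probability $p$. One wants to know at which $p$ a large outbreak becomes likely, and how abruptly this happens.

On grids of fixed dimension, the outbreak starts from a small and rare configuration, a \emph{nucleus} \cite{AL,Hol}. The same mechanism operates on the hypercube $Q_n$ for fixed $r$. The case $r=2$ was studied in \cite{BB,BBM10}, and Chen and Yang \cite{CY} recently proved that $p_c(Q_n,r)=\exp(-\Theta(n^{1/2^{r-1}}))$ for every fixed $r\geq2$.

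For large thresholds the critical probability is governed by typical neighborhoods instead. Balogh, Bollob\'as and Morris \cite{BBM09} found its first two terms for the majority rule $r=n/2$. Collares, Erde, Geisler and Kang \cite{CEGK1,CEGK2} sharpened this and extended it to other high-dimensional graphs. Zhu \cite{Zhu} showed that for $r=n^{a+o(1)}$ with $0<a<1$,
$$p_c(Q_n,r)=\frac rn-\big(\sqrt{2-a}+o(1)\big)\frac{\sqrt{r\log n}}{n}.$$

Much less is known about the width of the critical window. The theorem of Friedgut and Kalai \cite{FK} gives $O(1/\log|V|)$, which is $O(1/n)$ on $Q_n$. Symmetry alone cannot give more, since an event decided by a nucleus can have a window that wide. If no nucleus exists, one expects a window that is exponentially small in $n$.

On Erd\H os--R\'enyi and random regular graphs the process can be followed step by step, and the transition is well understood \cite{BP,JLTV}. For ordinary percolation on $Q_n$, an exponentially small window is known (see \cite{HN}), but that theory uses the van den Berg--Kesten inequality to bound cluster sizes. For $r\ge2$ separate cascades of infection help one another, and those bounds are not available. To our knowledge, no bootstrap process with $r\ge2$ on the hypercube or its random subgraphs was known to have a window of relative width smaller than every power of $n$.

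\emph{Overview of the results.} Let $\Gamma$ be an $n$-regular graph on a set $V$ of $N$ vertices. Let $G$ be obtained by keeping each edge of $\Gamma$ independently with probability $\kappa=d/n$. Let $A$ contain each vertex independently with probability $p$. For $\alpha\in(0,1)$ put
$$f(p)=\PP\big(|[A]_G|\ge\alpha N\big),$$
with $f(p)=0$ for $p<0$ and $f(p)=1$ for $p>1$. Define $p_c$ by $f(p_c)=1/2$. We count a fraction of the vertices because those of degree less than $r$ are infected only if they are seeds.

\begin{theorem}\label{thm:cube}
For every $\alpha\in(0,1)$ there are $C$ and $n_0$ such that the following holds. Let $\Gamma=Q_n$ with $n\ge n_0$, let $1\le d\le(\log n)^{1/6}$, and let $r\ge2$ be any integer. Put $\epsilon=\exp(-ne^{-Cd^5})$. Then $p_c\ge(\alpha/16ed)^4$ and
$$f(p_c-\epsilon)\le\epsilon,\qquad f(p_c+\epsilon)\ge1-\epsilon.$$
\end{theorem}

For fixed $d$ we have $\epsilon=e^{-cn}$. This is optimal up to the value of $c$, as the width is at least of order $2^{-n/2}$ (Section~\ref{sec:lower}). In the whole range of $d$ we have $\epsilon=\exp(-n^{1-o(1)})$, and $r$ may grow with $d$, for instance as $d^a$ or $d/2$.

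The theorem is equivalent to a statement about the full hypercube. Let $\mathrm{NB}(r,\kappa)$ be the law of the time of the $r$th success in independent trials with success probability $\kappa$.

\begin{corollary}\label{cor:noise}
Keep all edges of $Q_n$, and give each vertex $v$ an independent threshold $R_v\sim\mathrm{NB}(r,d/n)$. The conclusions of Theorem~\ref{thm:cube} hold for the process in which $v$ becomes infected once $R_v$ of its neighbors are infected.
\end{corollary}

If $d=2r$, then $R_v$ has mean $n/2$ and standard deviation at most $n/(2\sqrt r)$. Taking $r$ large and fixed gives the majority rule with noise of any prescribed small relative size, and the window is $e^{-\Theta(n)}$. Letting $r$ grow slowly gives noise $o(n)$, and the window is at most $\exp(-n^{1-o(1)})$.

Our main result needs no symmetry. Let $\rho_m$ be the largest $m$-step transition probability of simple random walk on $\Gamma$. Note that $\rho_m\geq 1/N$.

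\begin{theorem}\label{thm:general}
Let $\Gamma$ be any finite $n$-regular graph. Let $r\ge1$, $1\le d\le n/2$, $0<p_0\le1/2$ and $m\ge3$, and put
$$D=2d/p_0,\qquad \delta=3D\big(e^{8Dm}\rho_m\big)^{1/84}.$$
For every $\alpha\in(0,1)$ and $p\ge p_0$,
$$f(p)>\delta\quad\Longrightarrow\quad f\Big(p+\frac{6\delta}{1-\alpha}\Big)\ge1-2\delta.$$
\end{theorem}

For fixed $d$ and $p_0$, Lemma~\ref{lem:walk} below gives $\delta=O(e^{-cs})$ on the $s$th Cartesian power of any regular graph. This covers Hamming graphs and tori of every side length.

\emph{Our Contributions.} Theorem~\ref{thm:general} rules out nucleation on an exponentially fine scale without locating $p_c$. It applies to every $\alpha$, including values that the final density jumps over. This is the difficult case, because there a single extra seed can change the final density by a constant.

We do not reach the same conclusion for a deterministic threshold on the full hypercube, which is the case $d=n$. That problem remains open, and Section~\ref{sec:open} describes the obstacle.

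\emph{Our Proof Techniques.} We add the seeds in random order and bound the variance of the time $H$ at which the outbreak occurs. By the Efron--Stein inequality, it is enough to show that it is very unlikely for any single seed to change $H$ noticeably.

Suppose that some seed does. Then the outbreak can be held back by deleting the edges at that seed. We push this cut forward through the outbreak, keeping it minimal, until it consists of edges attached along a path of prescribed length. We then delete the cut and the path, and turn the vertices of the path into seeds. In the new configuration there is a pivotal vertex next to each end of the path.

A configuration has few robustly pivotal vertices, so these two can be named cheaply. Once they are named, a path of $G$ joining them is unlikely, and this is where $\rho_m$ enters. The argument never estimates the size of a cascade.

Comparing pivotal events by local modifications is a classical idea \cite{AG}, as are Russo's formula \cite{Rus} and the passage to a witness of intermediate size \cite{AL}. The translation between random edges and random thresholds is in the spirit of \cite{KKT}. To our knowledge, the moving cut (Lemma~\ref{lem:push}) and its use at a generic time (Lemma~\ref{lem:rare}) are new.

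\section{Preliminaries and Tools}
We use the following form of the Efron--Stein inequality \cite[Theorem 3.1]{BLM}.

\begin{lemma}\label{lem:ES}
Let $H$ be a bounded function of finitely many independent variables. Let $H^{(i)}$ be its value after the $i$th variable is resampled. Then $\Var H\le\sum_i\EE(H-H^{(i)})_+^2$.
\end{lemma}

We also need two standard counts, from \cite{BFM} and \cite{Hart} respectively.

\begin{lemma}\label{lem:counts}
A vertex of an $n$-regular graph lies in at most $(en)^{s-1}$ subtrees with $s$ vertices. Any $s$ vertices of $Q_n$ span at most $\frac s2\log_2s$ edges.
\end{lemma}

\begin{lemma}\label{lem:walk}
Let $\Gamma$ be the $s$th Cartesian power of a regular graph, and let $m\le s$ be even. Then $\rho_m\le(2m/s)^{m/2}$. In particular, if $m\le e^{-16D-3}s$, then $e^{8Dm}\rho_m\le e^{-m}$.
\end{lemma}
\begin{proof}
The transition matrix is symmetric and $m$ is even. By Cauchy--Schwarz, $\rho_m$ is therefore a return probability. Each step changes a uniformly random coordinate. A closed walk changes no coordinate exactly once, so it changes at most $m/2$ coordinates. Hence
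$$\rho_m\le\binom{s}{m/2}\Big(\frac m{2s}\Big)^m\le\Big(\frac{em}{2s}\Big)^{m/2}.\qedhere$$
\end{proof}

The next lemma shows that Corollary~\ref{cor:noise} follows from Theorem~\ref{thm:cube}.

\begin{lemma}\label{lem:equiv}
For every set $A$, the set $[A]_G$ has the same law as the final infected set on $\Gamma$ with seeds $A$ and independent $\mathrm{NB}(r,\kappa)$ thresholds.
\end{lemma}
\begin{proof}
Process the infected vertices one at a time. When $u$ is processed, reveal which edges from $u$ to its currently healthy $\Gamma$-neighbors lie in $G$. No edge is revealed twice. Thus a healthy vertex $v$ sees one independent trial for each processed $\Gamma$-neighbor, and it is infected at the $r$th success. Sample an infinite sequence of trials for each $v$ in advance, and let $R_v$ be the time of its $r$th success. Then $v$ is infected exactly when $R_v$ of its $\Gamma$-neighbors have been processed.
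\end{proof}

\section{Upper Bound}
In this section we prove Theorem~\ref{thm:general}. Note that $\kappa\le1/2$ and $D\ge4$. Put
$$L=m-2,\qquad B=e^{2Dm},\qquad \rho=\rho_m,\qquad \mu=2\kappa/p_0=D/n.$$

Give the vertices independent labels $U_v$, uniform on $[0,1]$, and let $A_t=\{v:U_v\le t\}$. A \emph{configuration} is a pair $\omega=(G,U)$. Fix $\beta\le2$ and define
$$H(\omega)=\min\Big\{t\in[p_0,1]:\ \frac{|[A_t]_G|}{N}+t\ge\beta\Big\}.$$
The left side of the inequality is increasing and right-continuous in $t$, and it equals $2$ at $t=1$. So the minimum exists. For $t\in[p_0,1]$, we have $H\le t$ exactly when the inequality holds at $t$. Adding edges or lowering labels cannot increase $H$.

To \emph{force} a vertex is to set its label to $0$. Write $\omega^S$ for $\omega$ with the vertices of $S$ forced, and $\omega^v$ for $\omega^{\{v\}}$. Write $\omega^{-v}$ for $\omega$ with $U_v$ set to $1$. Define
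$$w_v=H(\omega)-H(\omega^v),\qquad w_v^-=H(\omega^{-v})-H(\omega).$$
Both lie in $[0,1]$. The functions $H$ and $w_v$ depend on each label $U_x$ only through $\max(U_x,p_0)$. For $0<\theta\le1$ let
$$X_\theta=|\{v:w_v\ge\theta\}|,\qquad X_\theta^-=|\{v:w_v^-\ge\theta\}|.$$

We first show that few vertices can have a large effect on $H$.

\begin{lemma}\label{lem:few}
We have $\sum_v\EE w_v\le1$. Moreover, $\EE X_\theta^2$ and $\EE(X_\theta^-)^2$ are both at most $24\theta^{-3}$.
\end{lemma}
\begin{proof}
For $t\in[p_0,1)$ let $I_t=\{v:H(\omega^v)\le t<H(\omega)\}$. This set is determined by $(G,A_t)$ and is disjoint from $A_t$. Let $t+s\le1$. Given $(G,A_t)$, each vertex of $I_t$ lies in $A_{t+s}$ independently with probability at least $s$. If one of them does, then $H\le t+s$. Hence
$$\PP(t<H\le t+s)\ge\EE\big[1-(1-s)^{|I_t|}\big].$$
So the distribution function of $H$ has derivative at least $\EE|I_t|$ at almost every $t$. It follows that $\sum_v\EE w_v=\int_{p_0}^1\EE|I_t|\,dt\le1$.

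Consider the grid of points $p_0+i\theta/2$, $i\ge0$, that lie in $[p_0,1]$. It has at most $3/\theta$ points. If $X_\theta\ge1$, then $H-\theta\ge p_0$, so some grid point $t$ lies in $[H-\theta,H-\theta/2)$. For this $t$ we have $|I_t|\ge X_\theta$ and $H>t+\theta/2$. A union bound over the grid gives
\begin{equation}\label{eq:tail}
\PP(X_\theta>x)\le(3/\theta)e^{-\theta x/2}\qquad(x\ge0).
\end{equation}

For $X_\theta^-$ we reverse time. Let $J_t=\{v:H(\omega)\le t<H(\omega^{-v})\}$. This is a subset of $A_t$ determined by $(G,A_t)$. If $X_\theta^-\ge1$, then $H+\theta\le1$, so some grid point $t$ lies in $[H+\theta/2,H+\theta)$. For this $t$ we have $|J_t|\ge X_\theta^-$ and $H\le t-\theta/2$. The last inequality requires $J_t\subseteq A_{t-\theta/2}$. Given $(G,A_t)$, this has probability at most $(1-\theta/2)^{|J_t|}$. So \eqref{eq:tail} also holds for $X_\theta^-$.

Multiplying \eqref{eq:tail} by $2x$ and integrating gives both second moment bounds.
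\end{proof}

\begin{lemma}\label{lem:reduce}
For $0<\theta\le1$,
$$\Var H\le(1+d)\Big(\theta+p_0^{-1}\sqrt{24\theta^{-3}\,\PP(X_\theta^-\ge1)}\Big).$$
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:ES} to the labels and the edges. Resampling $U_v$ decreases $H$ by at most $w_v$.

Resampling an edge $xy$ can decrease $H$ only by adding it, which has conditional probability $\kappa$. Let $t$ be the value of $H$ after the edge is added. If neither $x$ nor $y$ lies in $[A_t]_G$, then $[A_t]_G$ is closed in $G+xy$, so $H(\omega)\le t$. Otherwise, say $x\in[A_t]_G$. Then $[A_t\cup\{y\}]_G$ contains both ends of the edge and is closed in $G+xy$, so $H(\omega^y)\le t$. In either case the decrease is at most $\max(w_x,w_y)$.

Since $\kappa n=d$, Lemmas~\ref{lem:ES} and \ref{lem:few} give
$$\Var H\le(1+d)\sum_v\EE w_v^2\le(1+d)(\theta+\EE X_\theta).$$

The quantity $g_v=H(\omega^{-v})-H(\omega^v)$ is independent of $U_v$. It is at least $w_v$, and it equals $w_v^-$ when $U_v\le p_0$. Hence
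$$\PP(w_v\ge\theta)\le\PP(g_v\ge\theta)\le p_0^{-1}\PP(w_v^-\ge\theta).$$
Thus $\EE X_\theta\le p_0^{-1}\EE X_\theta^-$. Cauchy--Schwarz and Lemma~\ref{lem:few} finish the proof.
\end{proof}

It remains to bound $\PP(X_\theta^-\ge1)$. A \emph{comb} of length $j\ge0$ is a pair $W=(P,Z)$. Here $P=u_0\dots u_j$ is a path in $\Gamma$, and $Z$ is a set of edges of $\Gamma$, each with exactly one end on $P$. The other ends of these edges are the \emph{tips} of $W$. The comb is \emph{present} if $E(P)\cup Z\subseteq E(G)$. Let $\omega_W$ be obtained from $\omega$ by deleting $E(P)\cup Z$ and forcing $V(P)$.

\begin{lemma}\label{lem:change}
Let $W=(P,Z)$ be a comb of length $j$, and let $S\subseteq V$. Let $g\ge0$ be a function of the configuration that depends on each label $U_x$ only through $\max(U_x,p_0)$. Then
$$\EE\big[\one_{\{W\text{ present}\}}\,g\big((\omega_W)^S\big)\big]\le(2\kappa)^{j+|Z|}\,p_0^{-(j+1+|S|)}\,\EE g.$$
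\end{lemma}
\begin{proof}
The comb is present with probability $\kappa^{j+|Z|}$, and this event is independent of $(\omega_W)^S$. Consider the event that the edges of $W$ are absent and all labels on $V(P)\cup S$ are at most $p_0$. The mean of $g((\omega_W)^S)$ is the conditional mean of $g$ given this event, and the event has probability at least $2^{-(j+|Z|)}p_0^{j+1+|S|}$.
\end{proof}

The next lemma is deterministic and is the main step.

\begin{lemma}\label{lem:push}
Let $2/N\le\theta\le1$. Suppose that $w_v^-(\omega)\ge\theta$ for some $v$, and let $H(\omega)\le t<H(\omega)+\theta/2$. Then there is a present comb $W=(P,Z)$ of length at most $L$ such that $H(\omega_W)>t$ and one of the following holds.
\begin{enumerate}
\item[(a)] $H(\omega_W)\le t+1/N$.
\item[(b)] The length is exactly $L$, and $H((\omega_W)^y)\le t$ for every tip $y$. Moreover, $Z$ has an edge at $u_0$ and an edge at $u_L$.
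\end{enumerate}
\end{lemma}
\begin{proof}
For $Z\subseteq E(G)$ put $F(Z)=[A_t]_{G-Z}$. Call $Z$ \emph{safe} if $|F(Z)|/N+t<\beta$. The empty set is not safe, since $t\ge H(\omega)$.

Let $Z$ be a minimal safe set, and let $e\in Z$. Then $F(Z)$ is not closed in $G-(Z\setminus\{e\})$. So $e$ has exactly one end in $F(Z)$, and its other end has at least $r$ neighbors in $F(Z)$ in that graph.

Call a pair $(P,Z)$ \emph{tight} if
\begin{itemize}
\item $Z$ is a minimal safe set;
\item $P$ is a path in $G$ of length at most $L$, with $V(P)\subseteq F(Z)$;
\item every edge of $Z$ meets $P$, and each end vertex of $P$ meets an edge of $Z$.
\end{itemize}
By the previous paragraph, a tight pair is a present comb whose tips lie outside $F(Z)$.

\emph{Tight pairs exist.} Since $w_v^->0$, we have $U_v\le H(\omega)$, so $v\in A_t$. Since $t+1/N<H(\omega^{-v})\le1$, we have
$$\frac{|[A_t\setminus\{v\}]_G|+1}{N}+t<\beta.$$
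So the set of all edges of $G$ at $v$ is safe. Any minimal safe subset of it forms a tight pair with the one-vertex path $v$.

Choose a tight pair $W=(P,Z)$ for which $F=F(Z)$ is as large as possible, and write $P=u_0\dots u_j$. The set $F$ contains $A_t\cup V(P)$ and is closed in $G-Z-E(P)$. Hence $H(\omega_W)>t$.

\emph{Suppose that $j=L$.} Let $e\in Z$ have tip $y$. The set $[A_t\cup V(P)\cup\{y\}]_{G-Z-E(P)}$ contains both ends of $e$ and of every edge of $P$. So it is closed in $G-(Z\setminus\{e\})$, and it contains $F(Z\setminus\{e\})$. As $Z\setminus\{e\}$ is not safe, $H((\omega_W)^y)\le t$. Thus (b) holds.

\emph{Suppose that $j<L$.} Take an edge $e=u_jy\in Z$ and put
$$Z^*=(Z\setminus\{e\})\cup\{yz\in E(G):z\notin F\}.$$
We claim that $F(Z^*)=F\cup\{y\}$. No edge of $Z^*$ lies inside $F$, so all of $F$ is still infected. The vertex $y$ has at least $r$ neighbors in $F$ in $G-Z^*$, so it is infected too. Any other vertex has no edge to $y$ in $G-Z^*$, and it has the same edges to $F$ as in $G-Z$. This proves the claim.

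Assume for a contradiction that $Z^*$ is safe, and let $Z'\subseteq Z^*$ be a minimal safe set. Then $F(Z')\supseteq F\cup\{y\}$. The path $u_0\dots u_jy$ has length at most $L$, lies in $F(Z')$, and meets every edge of $Z'$. Its subpath from the first to the last vertex meeting $Z'$ forms a tight pair with $Z'$. This contradicts the choice of $W$.

So $Z^*$ is not safe, which means that $|F|/N+(t+1/N)\ge\beta$. The set $[A_t\cup V(P)]_{G-Z-E(P)}$ is closed in $G-Z$, so it contains $F$. Hence $H(\omega_W)\le t+1/N$, and (a) holds.
\end{proof}

In case (b) the tips are pivotal at time $t$, but they might change $H$ only slightly. Choosing $t$ generically prevents this, and it also excludes case (a).

\begin{lemma}\label{lem:rare}
If $2/N\le\theta\le1$, then $\PP(X_\theta^-\ge1)\le28B\rho^{1/4}\theta^{-2}$.
\end{lemma}
\begin{proof}
Put $\eta=\rho^{1/4}$, so that $1/N\le\eta\le1$. We count two kinds of present combs.
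\begin{itemize}
\item A present comb $W$ of length at most $L$ is \emph{heavy} if $H(\omega_W)\ge H(\omega)+\theta/4$.
\item A present comb $W=(P,Z)$ of length $L$ is a \emph{fork} if $Z$ has edges $u_0y$ and $u_Ly'$ with $w_y(\omega_W)\ge\eta$ and $w_{y'}(\omega_W)\ge\eta$.
\end{itemize}
Let $Y$ be the number of heavy combs and $Y'$ the number of forks.

\emph{Heavy combs.} Let $W=(P,Z)$ have length $j$ and distinct tips $y_1,\dots,y_k$, and put $S_i=\{y_1,\dots,y_i\}$. In $(\omega_W)^{S_k}$ both ends of every deleted edge are forced, so $H((\omega_W)^{S_k})\le H(\omega)$. If $W$ is heavy, telescoping gives
$$\frac\theta4\le\sum_{i=1}^kw_{y_i}\big((\omega_W)^{S_{i-1}}\big).$$
By Lemma~\ref{lem:change} and $k\le|Z|$,
$$\PP(W\text{ is heavy})\le\frac{4}{\theta p_0}\,\mu^{j+|Z|}\sum_{i=1}^k\EE w_{y_i}.$$

Now fix a vertex $y$. There are at most $(j+1)n^{j+1}$ choices of a path $P$ of length $j$ together with an edge from $y$ to $P$. The rest of $Z$ is a subset of the at most $n(j+1)$ edges meeting $P$. So the sum of $\mu^{j+|Z|}$ over all combs of length $j$ with tip $y$ is at most
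$$(j+1)(n\mu)^{j+1}(1+\mu)^{n(j+1)}\le(j+1)(De^D)^{j+1}.$$
The sum of this over $0\le j\le L$ is at most $(2De^D)^{L+1}\le e^{2D(L+1)}$. Also $4/p_0\le2D\le e^{2D}$ and $\sum_y\EE w_y\le1$. Therefore
\begin{equation}\label{eq:heavy}
\EE Y\le B/\theta.
\end{equation}

\emph{Forks.} Fix $y$, $y'$, and a comb of length $L$ containing $u_0y$ and $u_Ly'$. These two edges are distinct, since $L\ge1$. By Lemma~\ref{lem:change}, the probability that the comb is a fork with this pair of tips is at most
$$\mu^{L+|Z|}\,\PP(w_y\ge\eta,\ w_{y'}\ge\eta).$$
The sequence $y,u_0,\dots,u_L,y'$ is a walk of length $m$ from $y$ to $y'$ in $\Gamma$. So there are at most $n^m\rho$ choices for $P$. Sum over the rest of $Z$ as before, and then over $y$ and $y'$. With Lemma~\ref{lem:few}, this gives
\begin{equation}\label{eq:fork}
\EE Y'\le D^me^{D(L+1)}\rho\,\EE X_\eta^2\le24B\rho\,\eta^{-3}.
\end{equation}

\emph{A generic time.} Suppose that $X_\theta^-\ge1$ and $Y<\theta/(4\eta)$. The intervals $[H(\omega_W)-\eta,H(\omega_W))$, for heavy $W$, have total length less than $\theta/4$. So there is a time
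$$t\in[H(\omega)+\theta/4,\ H(\omega)+\theta/2)$$
that lies in none of them. Let $W$ be the comb given by Lemma~\ref{lem:push} at this time.

Since $H(\omega_W)>t$, the comb is heavy. The choice of $t$ then gives $H(\omega_W)>t+\eta$. As $\eta\ge1/N$, case (a) is impossible. So (b) holds, and every tip $y$ has $w_y(\omega_W)>\eta$. Thus $W$ is a fork.

By Markov's inequality, \eqref{eq:heavy} and \eqref{eq:fork},
$$\PP(X_\theta^-\ge1)\le\frac{4\eta}{\theta}\EE Y+\EE Y'\le4B\eta\theta^{-2}+24B\rho\,\eta^{-3}\le28B\rho^{1/4}\theta^{-2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $p+6\delta/(1-\alpha)<1$. Put $\theta=(B^4\rho)^{1/28}$. Then $\delta^3=27D^3\theta$, so $\theta\le1$. Also $\theta\ge2/N$, since $B^{1/7}>2$ and $\rho\ge1/N$. Take $\beta=\alpha+p$. Lemmas~\ref{lem:reduce} and \ref{lem:rare} give
$$\Var H\le(1+d)\big(\theta+26p_0^{-1}B^{1/2}\rho^{1/8}\theta^{-5/2}\big)=(1+d)(1+26p_0^{-1})\theta\le27D\theta\le\delta^3.$$
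By Chebyshev's inequality, $\PP(|H-\EE H|\ge\delta)\le\delta$. Since $\PP(H\le p)=f(p)>\delta$, we get $\EE H<p+\delta$. So with probability at least $1-\delta$ we have $H\le p+2\delta$, that is,
$$|[A_{p+2\delta}]_G|\ge(\alpha-2\delta)N.$$

Condition on $G$ and $A_{p+2\delta}$, and raise the time by a further $4\delta/(1-\alpha)$. If fewer than $\alpha N$ vertices are infected, then the number of healthy vertices that become seeds is binomial with mean at least $4\delta N$. It is less than $2\delta N$ with probability at most $1/(\delta N)$. This is at most $\delta$, because $\delta^2\ge\rho\ge1/N$. The total increase in time is at most $6\delta/(1-\alpha)$, and the theorem follows.
\end{proof}

\section{Lower Bound}\label{sec:lower}
In this section $\Gamma=Q_n$. To apply Theorem~\ref{thm:general} at $p_c$, we need a lower bound on $p_c$. Put $p_*=(\alpha/16ed)^4$.

\begin{lemma}\label{lem:lower}
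If $r\ge2$, $1\le d\le(\log n)^{1/6}$ and $n$ is large in terms of $\alpha$, then $f(p_*)<1/2$.
\end{lemma}
\begin{proof}
Let $A$ have density $p_*$. Call a set $S$ of $s$ vertices \emph{rich} if $G[S]$ is connected and either $|S\cap A|\ge s/4$ or $G[S]$ has at least $3s/2$ edges.

For each infected vertex outside $A$, choose two $G$-neighbors that were infected before it, and call them its parents. For an infected vertex $v$, let $S(v)$ consist of $v$ and all its ancestors. This set is connected, and it spans at least $2|S(v)\setminus A|$ edges of $G$. So it is rich.

If $|S(v)|\ge n$, take a vertex $z\in S(v)$ with $|S(z)|\ge n$ that was infected as early as possible. Both parents of $z$ have fewer than $n$ vertices in their sets, so $|S(z)|<2n$. Hence, if $v$ is infected, then either $v$ lies in a rich set of size less than $n$, or there is a rich set with size in $[n,2n)$.

Let $s<2n$ and $\gamma=2edp_*^{1/4}=\alpha/8$. A rich set of size $s$ has a spanning tree in $G$, together with at least $s/4$ seeds or at least $s/2$ further edges. By Lemma~\ref{lem:counts}, the expected number of such sets containing a given vertex is at most
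$$(ed)^{s-1}\Big(2^sp_*^{s/4}+\big(e\kappa\log_2(2n)\big)^{s/2}\Big)\le2\gamma^s$$
for large $n$. Therefore
$$\PP(v\in[A]_G)\le\frac{2\gamma}{1-\gamma}+2^n\frac{2\gamma^n}{1-\gamma}\le\frac{2\alpha}7+o(1).$$
Markov's inequality gives $f(p_*)\le2/7+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
By Lemma~\ref{lem:lower}, $p_c\ge p_*$. Apply Theorem~\ref{thm:general} with $p_0=p_*/2$. Then $D=C_\alpha d^5=o(\log n)$, where $C_\alpha$ depends only on $\alpha$. Let $m$ be the largest even integer not exceeding $e^{-16D-3}n$, so that $m=n^{1-o(1)}$. Lemma~\ref{lem:walk} gives $\delta\le3De^{-m/84}$. For large $n$ it follows that
$$\delta':=\frac{7\delta}{1-\alpha}\le e^{-m/100}\le\exp(-ne^{-16D-9})\le\epsilon,$$
with $C=16C_\alpha+9$. For large $n$ we also have $\delta'\le p_0$ and $\delta<1/4$.

Since $f(p_c)=1/2>\delta$, Theorem~\ref{thm:general} gives $f(p_c+\epsilon)\ge1-2\delta\ge1-\epsilon$. If $f(p_c-\delta')>\delta$, then the same theorem gives $f(p_c)\ge1-2\delta>1/2$, which is false. So $f(p_c-\epsilon)\le f(p_c-\delta')\le\delta\le\epsilon$.
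\end{proof}

Finally, we bound the width from below. Let $\mathcal E$ be the event $|[A]_G|\ge\alpha N$. Differentiating the product measure and applying Cauchy--Schwarz, we get
$$f'(p)=\frac{\operatorname{Cov}(\one_{\mathcal E},|A|)}{p(1-p)}\le\frac{2^{n/2}}{2\sqrt{p(1-p)}}.$$
We have $p_*\le p_c\le\alpha+o(1)$, where the upper bound comes from counting the seeds alone. So for fixed $d$, the function $f$ needs an interval of length $\Omega(2^{-n/2})$ to rise from $1/4$ to $3/4$. Together with Theorem~\ref{thm:cube}, this shows that the window has width $e^{-\Theta(n)}$.

\section{Discussion and Open Problems}\label{sec:open}
Question 1. Is the window smaller than every power of $n$ for a deterministic threshold $r=n^a$ or $r=n/2$ on the full hypercube?

We expect so. Lemma~\ref{lem:push} holds for every graph $G$, and the proof of Lemma~\ref{lem:few} does not use the randomness of the edges. Sparse random edges are needed in Lemmas~\ref{lem:change} and \ref{lem:rare}. There, deleting a cut costs a bounded factor for each vertex of the path, while deleting the path gains a factor $\kappa$ for each edge. In the deterministic model both operations would have to be imitated by changing seeds. Each changed seed affects $n$ other vertices, and we cannot control these side effects.

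Question 2. For fixed $d$ and $r$, is the width in Theorem~\ref{thm:cube} of order exactly $2^{-n/2}$, with a Gaussian profile?

This would match the lower bound in Section~\ref{sec:lower}. Our argument loses a factor $e^{O(D)}$ at each step of the path, so it gives only a small constant in the exponent.

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system.

\end{document}
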